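# Montel's theorem and Bloch's principle over non-archimedean fields of characteristic zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Favre, Kiwi and Trucco proved a non-archimedean Montel theorem under a bound on inseparable degrees, and suggested that this bound is superfluous in characteristic zero. We prove that it is. More generally, we prove Montel's theorem for maps from smooth Berkovich spaces of any dimension to any hyperbolic curve, in every residue characteristic. Both results follow from a normality theorem for maps to subvarieties of semi-abelian varieties.

## 1. Introduction

Throughout, $k$ is a complete, nontrivially valued non-archimedean field of characteristic $0$, with arbitrary residue field. It is algebraically closed except in Corollary 1.3. Analytic spaces are Hausdorff Berkovich spaces, and "smooth" includes "without boundary". A **source** is a connected, smooth, $\sigma$-compact $k$-analytic space of any dimension. Connected open subsets of $\mathbb P^{1,\mathrm{an}}$ are sources.

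### Known results

* Favre, Kiwi and Trucco [FKT, Theorems A and B] consider analytic maps $f_n$ from a connected open subset of $\mathbb P^{1,\mathrm{an}}$ to $\mathbb P^{1,\mathrm{an}}\setminus\{0,1,\infty\}$. A subsequence converges pointwise. The limit is continuous *provided the inseparable degrees of the $f_n$ are bounded at each type 2 point*. They remark that this hypothesis is likely superfluous in characteristic $0$.
* Rodríguez Vázquez [RV2, Theorems C and D] extends this to maps from smooth analytic *curves* to hyperbolic curves, in *residue characteristic $0$*. For projective targets with good reduction, the residue field must also be countable.
* For affinoid targets she proves the following result [RV1, Theorem A], which we use.

  **(RV)** *Every sequence of analytic maps from a good, reduced, $\sigma$-compact, boundaryless space to a strictly affinoid space has a subsequence converging pointwise to a continuous map.*
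* For subvarieties of semi-abelian varieties, Picard-type theorems about a single analytic map from $\mathbb G_m$ are due to Cherry, An–Cherry–Wang and Morrow; see [ACW, Mo].

To my knowledge, the question in [FKT] has remained open in positive residue characteristic, for example over $\mathbb C_p$.

### New results

Let $G$ be a semi-abelian variety over $k$. Let $\bar G\subset\mathbb P^N$ be a projective compactification to which the translation action extends, with finitely many orbits. One always exists: $G$ is a torus bundle over an abelian variety, and one can take the associated $(\mathbb P^1)^r$-bundle.

For a Zariski closed set $Z\subset\bar G$, let $\operatorname{Sp}(Z)$ be the Zariski closure of the union of all positive-dimensional orbits $H\cdot z\subset Z$. Here $H\subset G$ is a connected algebraic subgroup and $z\in Z(k)$.

**Theorem 1.1.** *Let $\psi:\bar Y\to\bar G$ be a finite morphism of projective varieties. Put $Z=\psi(\bar Y)$ and $Y=\psi^{-1}(G)$. Let $X$ be a source and $f_n:X\to Y^{\mathrm{an}}$ analytic maps. Suppose that for one point $x_0\in X$,*
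$$f_n(x_0)\to y_0\in\bar Y^{\mathrm{an}},\qquad \psi(y_0)\notin\operatorname{Sp}(Z)^{\mathrm{an}}.$$
*Then a subsequence converges pointwise on $X$ to a continuous map $f:X\to\bar Y^{\mathrm{an}}$. If $y_0\in Y^{\mathrm{an}}$, then $f(X)\subset Y^{\mathrm{an}}$.*

Compact subsets of Berkovich spaces are sequentially compact [Po]. So if $\operatorname{Sp}(Z)=\emptyset$, every sequence has a subsequence to which the theorem applies.

**Corollary 1.2.** *Let $Y$ be a smooth connected curve of negative Euler characteristic, with smooth compactification $\bar Y$, and let $X$ be a source. Every sequence of analytic maps $X\to Y^{\mathrm{an}}$ has a subsequence converging pointwise to a continuous map $f:X\to\bar Y^{\mathrm{an}}$. Either $f(X)\subset Y^{\mathrm{an}}$, or $f$ is constant with value a puncture.*

This removes all three restrictions in [RV2]: on the residue characteristic, on the size of the residue field, and on the dimension of the source.

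**Corollary 1.3.** *Over any complete nontrivially valued non-archimedean field of characteristic $0$, Theorem B of [FKT] holds without its hypothesis on inseparable degrees. That is, let $X\subset\mathbb P^{1,\mathrm{an}}$ be connected and open. Every pointwise limit of a sequence of analytic maps $X\to\mathbb P^{1,\mathrm{an}}\setminus\{0,1,\infty\}$ is continuous. If it is not constant, it omits $0,1,\infty$ and sends non-rigid points to non-rigid points.*

**Corollary 1.4.** *For a closed subvariety $Y\subset G$, the following are equivalent.*

1. *$Y$ contains no translate of a positive-dimensional algebraic subgroup.*
2. *For every source $X$ and all analytic maps $f_n:X\to Y^{\mathrm{an}}$, either a subsequence converges pointwise to a continuous map $X\to Y^{\mathrm{an}}$, or for every $x$ the sequence $f_n(x)$ leaves every compact subset of $Y^{\mathrm{an}}$.*

**Corollary 1.5.** *Let $\bar Y$ be a projective variety of dimension $d$. Let $Y$ be the complement of $2d+1$ hypersurface sections, no $d+1$ of which have a common point. Every sequence of analytic maps from a source to $Y^{\mathrm{an}}$ has a subsequence converging pointwise to a continuous map into $\bar Y^{\mathrm{an}}$.*

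Characteristic $0$ is necessary, as the maps $z^{p^n}$ show in characteristic $p$. The number $2d+1$ is also sharp. The complement of $2d$ general hyperplanes in $\mathbb P^d$ contains a line minus two points, on which one can take the maps $z^n$.

### Method and credits

The main step is a uniform degree bound on curves. If the degrees $d_n$ tend to infinity, we work modulo functions that are exponentially small in $d_n$. The maps then define a solution of a differential equation on $\bar G$. Differential algebra makes this solution algebraic over the field of coefficients, which forces $d_n=o(d_n)$. Chow forms and generic lines then handle sources of higher dimension.

Theorem 1.1 is modelled on Yamanoi's complex theorem [Ya, Theorem 1.3], whose proof we do not use. The use of logarithmic derivatives goes back to Bloch. Lemma 3.1 belongs to Kolchin's differential Galois theory, and we prove it by the method of Ax [Ax]. Step 1 in §4 is Borel's growth lemma. Ultraproducts with rescaled absolute values are used in dynamics by Luo and by Favre–Gong [FG].

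## 2. Estimates on curves

Let $K\supset k$ be complete and algebraically closed, and let $\Gamma$ be a smooth $K$-analytic curve. We use the standard structure theory of curves and the slope formula [Be1, §3.6], [BPR], [Th]. We write $\zeta(b,\rho)$ for the point of the affine line given by the disc of centre $b$ and radius $\rho$, and $\operatorname{dist}$ for the path metric.

### Laplacians

Let $\varphi_0,\dots,\varphi_N$ be analytic functions, not all zero. The function $v=\log\max|\varphi_j|$ is piecewise affine with integer slopes. Its Laplacian $\Delta v$ is a positive, locally finite, atomic measure, with the following masses.

* At a type 1 point, the mass is the least order of vanishing of the $\varphi_j$.
* At a type 2 point, the mass is the sum of the outgoing slopes. It equals the degree of the reduction of $[\varphi_0:\dots:\varphi_N]$, a map from the residue curve to $\mathbb P^N$.
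* There is no mass at other points.

By Green's formula, the mass of a compact analytic domain is the sum of the slopes in the directions leaving it. The mass of a relatively compact open disc is minus the slope in the direction entering it.

For an analytic map $g:\Gamma\to\mathbb P^N$, put $\mu_g=\Delta\log\max|\varphi_j|$, where $\varphi$ is any local lift of $g$ without common zeros. This measure is carried by type 2 points. Give $\mathcal O(e)$ its standard norm. For sections $Q_j$ of $g^*\mathcal O(e)$, not all zero,
$$\Delta\log\max_j\|Q_j\|=\nu-e\mu_g,\qquad \nu\ge0. \tag{1}$$
For a single section, $\nu$ is its divisor.

### Logarithmic derivatives

Let $(\omega_a)$ be a basis of the invariant $1$-forms on $G$. The dual vector fields $\xi_a$ extend to $\bar G$. On the chart $T_i\ne0$ of $\mathbb P^N$, with coordinates $\tau_j=T_j/T_i$, write $\xi_a\tau_j=P_{aj}(\tau)$ with polynomials $P_{aj}$ over $k$.

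Given an analytic map $g:\Gamma\to G^{\mathrm{an}}_K$ and a vector field $D$ on $\Gamma$, put $\lambda_a=(g^*\omega_a)(D)\in\mathcal O(\Gamma)$. Then
$$D(\tau_j(g))=\sum_a\lambda_aP_{aj}(\tau(g)). \tag{2}$$

**Lemma 2.1.** *There is a constant $C_0$, depending only on $G$ and the $\omega_a$, with the following property. If $|D\varphi(y)|\le c|\varphi(y)|$ for all analytic germs $\varphi$ at $y$, then $|\lambda_a(y)|\le C_0c$.*

*Proof.* The group $G$ is a Zariski locally trivial torus bundle over an abelian variety $A$. Over an affine open set $A_0$ where it is trivial, each $\omega_a$ has the form
$$\sum c_i\,\frac{du_i}{u_i}+\sum b_l\,db'_l.$$
Here $c_i\in k$, the $u_i$ are fibre coordinates, and $b_l,b_l'\in\mathcal O(A_0)$. Cover $A^{\mathrm{an}}$ by finitely many compact sets, each contained in some $A_0^{\mathrm{an}}$. The functions $b_l,b'_l$ are bounded on these sets, and the estimate follows. ∎

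**Lemma 2.2.** *There is $\varepsilon\in(0,1]$ with the following property. Let $g$ be an analytic map from the open unit disc to $G_K^{\mathrm{an}}$, and choose a chart in which all $|\tau_j(g(0))|\le1$. Then the $\tau_j(g)$ are analytic on $|w|<\varepsilon$, and there*
$$|\tau_j(g(w))-\tau_j(g(0))|\le|w|/\varepsilon.$$
*Consequently every atom $\zeta(b,\rho)$ of $\mu_g$ has $\rho\ge\varepsilon$.*

*Proof.* Take $D=d/dw$. Applying Lemma 2.1 at $\zeta(0,\rho)$ and letting $\rho\to1$ gives $|\lambda_a|\le C_0$ on the disc. Consider the derivation
$$\partial_w+\sum_{a,j}\lambda_aP_{aj}\partial_{\tau_j}$$
on polynomials in $\tau$ with bounded analytic coefficients. Its operator norm for the Gauss norm is at most a constant $C_1\ge1$ independent of $g$. By (2), the $m$-th derivative of $\tau_j(g)$ at $0$ has absolute value at most $C_1^m$.

Since $\operatorname{char}k=0$, there is $\gamma\in(0,1]$ with $|m!|\ge\gamma^m$ for all $m$. Taylor's formula gives the first claim with $\varepsilon=\gamma/C_1$. It follows that $\mu_g=0$ on $|w|<\varepsilon$. Translating the disc gives the second claim. ∎

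### Stars

A **star** is an open set $W\subset\Gamma$, together with a type 2 point $o\in W$ and a vector field $D$ on $W$, such that:

* $W\setminus\{o\}$ is a disjoint union of discs $\{|w|<1\}$ and of a finite, nonzero number of annuli $\{\rho_0<|w|<1\}$ with $\rho_0>0$. Each is attached to $o$ only at its end $|w|\to1$.
* There is a constant $c$ such that, on each of these components, $D=u\,d/dw$ with $c^{-1}\le|u|\le c$.

Every point lies in a star. A point of type 1, 3 or 4 has a disc or an annulus as a neighbourhood, and these are stars.

At a type 2 point $o$, choose a germ $t$ whose reduction is a separating element of the function field of the residue curve. For all but finitely many directions, the corresponding branch is a disc that $t$ maps isomorphically onto a residue disc. In the remaining directions keep only thin annuli on which $t$ is analytic and $dt$ has no zero. Then take $D=d/dt$.

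The **legs** of $W$ are the skeleta of its annuli, each with $o$ adjoined. Let $\Sigma$ be their union. For $0<r<1$, let $\Sigma_r$ be the union of the closed initial segments of the legs of relative length $r$. Let $W_r$ be its preimage under the retraction $W\to\Sigma$. The sets $W_r$ are compact and exhaust $W$.

The components of $W\setminus\Sigma$ are open discs. A compact segment is **straight** if it lies in a leg, or if it has the form $\{\zeta(b,\rho):\rho_1\le\rho\le\rho_2\}$, with $\rho_1>0$, in the closure of one of these discs.

**Lemma 2.3.** *Let $y\in W$ be of type 2 or 3, and let $\varphi\neq0$ be meromorphic near $y$. Let $\alpha\in\mathbb Z$ be a slope of $\log|\varphi|$ at $y$. Then*
$$c^{-1}|\alpha|_K\,|\varphi(y)|\le|D\varphi(y)|\le c\exp(\operatorname{dist}(o,y))\,|\varphi(y)|.$$

*Proof.* Represent the given direction by a thin annulus in a component of $W\setminus\{o\}$, whose skeleton consists of points $\zeta(b,\rho)$. There $\varphi$ is a Laurent series in $w-b$ with dominant exponent $\pm\alpha$. So on this skeleton
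$$|\alpha|_K|\varphi|/\rho\le|d\varphi/dw|\le|\varphi|/\rho.$$
Also $\operatorname{dist}(o,\zeta(b,\rho))=-\log\rho$. Now let $\zeta(b,\rho)\to y$. ∎

**Lemma 2.4.** *Fix $\kappa\in(0,1)$ and $h>0$. Let $\kappa\le r<r'<1$, and let $v=\log\max\|Q_j\|$ be as in (1), with $e\ge0$. Suppose that $v\le0$ on $W_{r'}$ and $e\mu_g(W_{r'})\le M$.*

*(a) If $a,b,c$ lie in this order on a straight segment in $W_{r'}$, with $a\ne c$, then*
$$v(b)\le\frac{\operatorname{dist}(b,c)}{\operatorname{dist}(a,c)}\,v(a)+M\operatorname{dist}(a,b).$$

*(b) Let $y,y'\in W_r$ be points of type 2 or 3 within distance $h$ of $o$. Then $|v(y')|$, $\nu(W_r)$, and the real absolute values of the slopes of $v$ at $y'$ are at most*
$$C\,\frac{M+|v(y)|}{(r'-r)^2},$$
*where $C$ depends only on $W,\kappa,h$.*

*Proof.* The slope of $v$ entering an open disc $E\subset W_{r'}\setminus\Sigma$ is
$$e\mu_g(E)-\nu(E). \tag{3}$$
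At an interior point of a straight segment, every direction off the segment enters such a disc. So (1) and (3) show that the slope of $v$ along the segment decreases by at most $M$ in total.

If $p$ is the average slope on $[a,b]$, this gives
$$0\ge v(c)\ge v(a)+(p-M)\operatorname{dist}(a,c),$$
which is (a). It also shows that the slope at $a$ towards $c$ is at most
$$M+|v(a)|/\operatorname{dist}(a,c). \tag{4}$$

For (b), put $\delta=r'-r$ and $B=M+|v(o)|$. Let $b$ be the retraction of $y$ to $\Sigma$. By (3), $v(y)\le v(b)+Mh$. By (a) on a leg, $v(b)\le\delta v(o)+O(M)$. Hence
$$B=O\big((M+|v(y)|)/\delta\big).$$

By (4), the slopes at $o$ along the legs are bounded above by $O(B)$. By (1) and (3), their sum is at least $-M$. So they are also bounded below by $-O(B)$. The outward slopes along $\Sigma_{r'}$ are therefore at least $-O(B)$, and $|v|=O(B)$ on $\Sigma_{r'}$.

By (4) again, all slopes along legs at points of $\Sigma_r$ are $O(B/\delta)$. Green's formula now gives $\nu(W_r)=O(B/\delta)$, and (3) gives the same bound for all other slopes in $W_r$. Integrating from $o$ bounds $|v(y')|$. ∎

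## 3. A lemma of differential algebra

**Lemma 3.1.** *Let $k\subset F\subset E$ be fields, and let $D$ be a $k$-derivation of $E$ preserving $F$. Let $p\in Z(E)$. Assume that:*

* *$E=F(p)$;*
* *$p$ satisfies equation (2) with coefficients $\lambda_a\in F$;*
* *every element of $E$ killed by $D$ lies in $F$.*

*If $p\notin\operatorname{Sp}(Z)$, then $E/F$ is algebraic.*

*Proof.* The point $p$ lies in one of the finitely many $G$-orbits. Identify this orbit with a quotient $G'$ of $G$, which is again semi-abelian. The $\xi_a$ restrict to invariant vector fields on $G'$. Let $(\omega'_b)$ be a basis of the invariant forms on $G'$. By (2), $(p^*\omega'_b)(D)\in F$.

The images $\Theta_b$ of the $p^*\omega_b'$ span $\Omega_{E/F}$. Since $DF\subset F$, the Lie derivative
$$L_D(u\,du')=Du\,du'+u\,d(Du')$$
is well defined on $\Omega_{E/F}$. Invariant forms on $G'$ are closed, so Cartan's formula gives
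$$L_D\Theta_b=d\big((p^*\omega'_b)(D)\big)=0.$$
The space of $E$-linear relations among the $\Theta_b$ is therefore stable under $D$. Its reduced echelon basis is killed by $D$, so it has entries in $F$.

Let $V\subset G'_F$ be the Zariski closure of $p$, and suppose $\dim V>0$. We have just shown that the tangent space of $V$ at its generic point is $\mathfrak h\otimes_FE$, for an $F$-subspace $\mathfrak h\ne0$ of $\operatorname{Lie}G'_F$. The invariant vector fields in $\mathfrak h$ therefore preserve the ideal sheaf of $V$. They thus lie in the Lie algebra of the stabilizer of $V$. In characteristic $0$ this group scheme is smooth, so it has positive dimension.

Over $\bar F$, its identity component $H'$ is a semi-abelian subvariety of $G'_{\bar F}$. It is defined over $k$, because its torsion points are dense in it and are $k$-rational. So $p$ lies in the closed $k$-subvariety $\{z\in G':z+H'\subset Z\}$. All $k$-points of this subvariety lie in $\operatorname{Sp}(Z)$. Hence $p\in\operatorname{Sp}(Z)$, a contradiction. ∎

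## 4. The degree bound on curves

Fix a form $s\in k[T_0,\dots,T_N]$ vanishing on $\operatorname{Sp}(Z)$, with coefficients of absolute value at most $1$. Given a sequence of maps $g_n$ into $Z$, call a point $y$ of their domain **good** if
$$\liminf_n\|s(g_n(y))\|>0.$$

**Proposition 4.1.** *Let $\Gamma$ be a connected smooth $K$-curve and $g_n:\Gamma\to(Z\cap G)_K^{\mathrm{an}}$ analytic maps. Suppose that $\Gamma$ has a good point of type 1 or 2. Then the measures $\mu_n=\mu_{g_n}$ are uniformly bounded on each compact set, and every type 2 point is good.*

*Proof.* By Lemma 2.2, a type 1 point lies in a closed disc on which all $\mu_n$ vanish. If the point is good, then by (3) so is the boundary point of this disc. So there is a good point of type 2.

It suffices to prove the following: *if a star $W$ contains a good type 2 point $y^*$, then $\sup_n\mu_n(W_r)<\infty$ for all $r<1$.* Indeed, Lemma 2.4(b), applied to $s(g_n)$, then shows that all type 2 points of $W$ are good. Overlapping stars share a type 2 point, so connectedness finishes the proof.

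Suppose the claim fails. Passing to a subsequence, we have $\mu_n(W_{\kappa_0})\to\infty$ for some $\kappa_0$ with $y^*\in W_{\kappa_0}$. Fix $\kappa_0<\kappa_1<\kappa_2<1$.

**Step 1: choice of scale.** For large $n$ there is $r_n\ge\kappa_0$ such that, with $d_n=\mu_n(W_{r_n})$,
$$r_n':=r_n+1/d_n\le\kappa_1,\qquad\mu_n(W_{r_n'})\le2d_n. \tag{5}$$
To find it, start at $r=\kappa_0$. Replace $r$ by $r+1/\mu_n(W_r)$ as long as this more than doubles the mass. The increments sum to at most $2/\mu_n(W_{\kappa_0})$, so $r$ stays below $\kappa_1$. The process stops because $\mu_n(W_{\kappa_1})<\infty$. Note that $d_n\to\infty$.

**Step 2: the differential fields.** Fix a nonprincipal ultrafilter on $\mathbb N$. In the rest of this proof, limits, $o(\cdot)$, $O(\cdot)$ and "almost all" refer to it. Sequences that agree for almost all $n$ are identified.

Call a sequence $c_n\ge0$ **moderate** if $\lim d_n^{-1}\log c_n\le0$, and **negligible** if this limit is negative (possibly $-\infty$). A **site** is a sequence $y=(y_n)$ of points $y_n\in W_{r_n}$ of type 2 or 3, at bounded distance from $o$.

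For a site $y$, take the ring of sequences of meromorphic functions $\varphi_n$ on $W$ with $|\varphi_n(y_n)|$ moderate. Let $E_y$ be its quotient by the ideal of sequences with $|\varphi_n(y_n)|$ negligible. This is a field containing $k$. By the upper bound in Lemma 2.3, $D$ induces a derivation of $E_y$.

Let $R$ be the ring of sequences $q_n\in\mathcal O(W)$ with $\sup_{W_{\kappa_2}}|q_n|$ moderate. This supremum is attained on $\Sigma_{\kappa_2}$. So by Lemmas 2.3 and 2.1, $R$ is stable under $D$ and contains the sequences $\lambda_a=((g_n^*\omega_a)(D))_n$.

A form $Q\in R[T_0,\dots,T_N]$ of degree $e$ gives sections $Q_n(g_n)$ of $g_n^*\mathcal O(e)$. After multiplication by constants of absolute value $\exp(o(d_n))$, their norms are at most $1$ on $W_{\kappa_2}$. This does not affect negligibility, and we do it whenever we apply Lemma 2.4.

Lemma 2.4(b), with $e=M=0$, $r=\kappa_1$ and $r'=\kappa_2$, gives:

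> **(H)** Let $q_0,\dots,q_l\in R$. Suppose that $\max_i|q_{i,n}(y_n)|$ is not negligible for one site $y$. Then it is not negligible for any site. Moreover, the mass of $\Delta\log\max_i|q_{i,n}|$ on $W_{\kappa_1}$ is $o(d_n)$.

In particular, the kernel $I$ of $R\to E_y$ does not depend on $y$. So $F=\operatorname{Frac}(R/I)$ is a differential subfield of every $E_y$.

For a site $y$, choose a chart of $\mathbb P^N$ in which all $|\tau_j(g_n(y_n))|\le1$ for almost all $n$. The sequences $\tau_j(g_n)$ define a point $p_y\in Z(E_y)$ satisfying (2). Let $P_y$ be its image in the scheme $\mathbb P^N_F$. For a form $Q$ over $R$,
$$Q(P_y)=0\iff\|Q_n(g_n)\|(y_n)\text{ is negligible}. \tag{6}$$

**Step 3: if $\varphi\in F(p_y)$ and $D\varphi=0$, then $\varphi\in F$.** Write $\varphi=Q(p_y)/Q'(p_y)$, with forms $Q,Q'$ over $R$ of the same degree $e$ and $Q'(p_y)\ne0$. Represent $\varphi$ by $\varphi_n=Q_n(g_n)/Q'_n(g_n)$.

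If $\varphi_n$ is constant, let $c_n$ be its value. Otherwise $\varphi_n$ maps $y_n$ to a point $\zeta(c_n,\rho_n)$ of the same type. In that case $\log|\varphi_n-c_n|$ has a nonzero slope $\alpha_n$ at $y_n$:

* in type 2, because the rescaled reduction of $\varphi_n-c_n$ is nonconstant;
* in type 3, because $\rho_n\notin|K^\times|$.

In all cases $|c_n|\le|\varphi_n(y_n)|$, so $(c_n)\in R$. Let $\bar c$ be its class in $F$.

Suppose $\varphi\ne\bar c$. Then $\varphi_n$ is nonconstant for almost all $n$, and neither $Q-(c_n)Q'$ nor $Q'$ vanishes at $P_y$. Apply Lemma 2.4(b) to both forms, using (5) and $M=2ed_n$. It shows that the nonzero integer $\alpha_n$ is $O(d_n^3)$.

Since $\operatorname{char}k=0$, it follows that $|\alpha_n|_K\ge d_n^{-O(1)}$. By the lower bound in Lemma 2.3,
$$|D\varphi_n(y_n)|\ge d_n^{-O(1)}\,|(\varphi_n-c_n)(y_n)|.$$
The right side is not negligible, which contradicts $D\varphi=0$. So $\varphi=\bar c\in F$.

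By (2), the field $F(p_y)$ is stable under $D$. Lemma 3.1 now gives
$$s(P_y)\ne0\ \Longrightarrow\ P_y\text{ is a closed point of }\mathbb P^N_F. \tag{7}$$

**Step 4: $P_y$ does not depend on $y$.** Let $P$ be the point attached to the constant site $y^*$. Since $y^*$ is good, $s(P)\ne0$, and so $P$ is closed. For any two sites,
$$P_{y'}\in\overline{\{P_y\}}\ \Longrightarrow\ \big(P_y=P\iff P_{y'}=P\big). \tag{8}$$
One direction holds because $P$ is closed. Conversely, if $P_{y'}=P$, then $s(P_y)\ne0$. So $P_y$ is closed by (7), and equals $P$.

Consider straight segments $J_n\subset W_{r_n}$ that stay within a bounded distance of $o$, and whose lengths tend to some $L\in(0,\infty)$. Let $y$ be a site on these segments. Let $b_n$ be an endpoint of $J_n$ with $\lim\operatorname{dist}(y_n,b_n)>0$.

Choose finitely many forms over $R$ that generate the homogeneous ideal of $P_y$ over $F$. Apply Lemma 2.4(a) to them, with $M=O(d_n)$, and use (6). We obtain $\eta>0$ such that
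$$P_{y'}\in\overline{\{P_y\}}\quad\text{whenever } y'_n\in[y_n,b_n]\text{ and }\lim\operatorname{dist}(y_n,y'_n)<\eta. \tag{9}$$

For $t\in(0,L)$, let $y(t)$ be the site at distance $t$ from the initial points of the $J_n$. By (8) and (9), the set $\{t:P_{y(t)}=P\}$ is open and closed in $(0,L)$. Moreover, for any site $y$ on the segments, (9) applies to some $y'=y(t)$. So $P_y=P$ holds either for all sites on $(J_n)$ or for none.

Every site is joined to the constant site $o$ by at most two such sequences of segments. The first is a whole leg of $\Sigma_{r_n}$. The second, if needed, is a straight segment of fixed length that starts at the retraction of $y_n$ and passes through $y_n$. Hence $P_y=P$ for every site $y$.

**Step 5: the contradiction.** Since $P$ is closed, for each pair $i\ne j$ there is a binary form
$$Q^{ij}=\sum_{l=0}^{e}q^{ij}_l\,T_i^{e-l}T_j^l$$
vanishing at $P$, with coefficients in $R$ that are not all in $I$. Put $\nu_n^{ij}=\Delta\log\max_l|q^{ij}_{l,n}|$. By (H), $\nu^{ij}_n(W_{\kappa_1})=o(d_n)$.

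By Lemma 2.2, all atoms of $\mu_n$ in $W$ lie within distance $\log(1/\varepsilon)$ of $\Sigma$. So any sequence of atoms $y_n\in W_{r_n}$ of $\mu_n$ is a site. We claim that for almost all $n$, *every* atom $x\in W_{r_n}$ of $\mu_n$ satisfies
$$\|Q^{ij}_n(g_n)\|(x)<\max_l|q^{ij}_{l,n}(x)|\quad\text{for all }i\ne j. \tag{10}$$
Otherwise, for some pair $(i,j)$, atoms violating (10) would form a site. At that site the left side is negligible by Step 4, while the right side is not, by (H).

At such an atom $x$, choose $i$ so that all $\varphi_j=(T_j/T_i)(g_n)$ satisfy $|\varphi_j(x)|\le1$. Rescale the coefficients of $Q_n^{ij}$ so that their maximum at $x$ is $1$. By (10), the reduction $\tilde\varphi_j$ is a root of the nonzero polynomial $\sum_l\tilde q^{ij}_{l,n}T^l$ over the function field of the residue curve.

By Gauss's lemma at each place of this function field, the height of a root is at most the height of the polynomial. That is,
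$$\deg\tilde\varphi_j\le\deg[\tilde q^{ij}_{0,n}:\dots:\tilde q^{ij}_{e,n}]=\nu^{ij}_n(\{x\}).$$
Also $\mu_n(\{x\})\le\sum_{j\ne i}\deg\tilde\varphi_j$. Summing over the atoms gives
$$d_n=\mu_n(W_{r_n})\le\sum_{i\ne j}\nu_n^{ij}(W_{\kappa_1})=o(d_n),$$
a contradiction. ∎

## 5. Proof of Theorem 1.1

Put $g_n=\psi\circ f_n$. Choose the form $s$ of §4 so that it does not vanish at $\psi(y_0)$. Then $x_0$ is good. If $y_0\in Y^{\mathrm{an}}$, choose $s$ to vanish on $\bar G\setminus G$ as well.

We may assume $m=\dim X\ge1$. Let $\mathbb B_\rho$ be the closed $m$-dimensional polydisc of radius $\rho$, with Gauss point $\eta_\rho$. Put $\mathcal A=\mathcal O(\mathbb B_1)=k\langle S_1,\dots,S_m\rangle$.

### Charts

A **chart** consists of an affinoid domain $V\subset X$, a finite flat map $\pi:V\to\mathbb B_1$, and a radius $r\in|k^\times|$ with $r<1$. We require that $V$ and $V_r=\pi^{-1}(\mathbb B_r)$ be connected, and that $U=\{\|\pi\|<r\}$ be open in $X$.

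Every $x\in X$ lies in the set $U$ of some chart. To see this, take a connected strictly affinoid neighbourhood of $x$ and a Noether normalization $\pi$ of it. This map is flat because $X$ is smooth. Since $x$ is an interior point, $\pi(x)$ reduces to a closed point. After a translation, $\|\pi(x)\|<1$.

Let $U'$ be the component of $\{\|\pi\|<1\}$ containing $x$; it is open in $X$. Each component of $U'\cap\pi^{-1}(\mathbb B_\rho)$ surjects onto $\mathbb B_\rho$, so it meets the finite set $U'\cap\pi^{-1}(0)$. Joining these finitely many points by paths in $U'$ shows that $U'\cap\pi^{-1}(\mathbb B_\rho)$ is connected for $\rho$ near $1$. Choose two such radii in $|k^\times|$ larger than $\|\pi(x)\|$, and rescale the larger one to $1$.

Now fix a chart.

### Generic lines

Let $z\in\mathbb B_r$. Let $K_0$ be a completed algebraic closure of $\mathcal H(z)$, and regard $z$ as a point of $K_0^m$. Let $K$ be a completed algebraic closure of $K_0(\beta_1,\dots,\beta_m)$ with its Gauss norm.

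The line $\gamma(t)=z+t\beta$ maps the closed unit disc over $K$ to $\mathbb B_1$. If $u=\sum_ju_j\in K_0[[S-z]]$ is decomposed into homogeneous parts, then
$$u\circ\gamma=\sum_ju_j(\beta)t^j,\qquad|u_j(\beta)|=\|u_j\|_{\rm Gauss}. \tag{11}$$
In particular $\gamma(\zeta(0,r))=\eta_r$, and $\mathcal A\to K\langle t\rangle$ is injective.

The pullback of $V$ by $\gamma$ is therefore finite, flat and generically étale over the disc, hence reduced. Let $\Gamma_z$ be the part of its normalization over $|t|<1$. This is a smooth $K$-curve with a map to $V$, and we regard the $g_n$ as maps on it. A point of $\Gamma_z$ is good exactly when its image in $V$ is good. By construction:

* every component of $\Gamma_z$ surjects onto the open unit disc;
* the points over $t=0$ have type 1 and map onto $\pi^{-1}(z)$;
* the points over $\zeta(0,r)$ have type 2 and map onto $\pi^{-1}(\eta_r)$.

**Lemma 5.1.** *For $z=\eta_r$, the curve $\Gamma_z$ is connected.*

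*Proof.* Choose $\vartheta\in\mathcal O(V)$ generating the fraction field of $\mathcal O(V)$ over that of $\mathcal A$. Let $\Phi\in\mathcal A[T]$ be its characteristic polynomial. Its discriminant is nonzero, so it does not vanish at $z=\eta_r$. By Hensel's lemma,
$$\Phi=\prod_i(T-\vartheta_i),\qquad\vartheta_i\in K_0[[S-z]].$$

Since $k$ is algebraically closed, $V_r\hat\otimes K_0$ is connected [Du]. It is also regular, so its ring of functions is a domain. Hence $\Phi$ is irreducible over $K_0\langle r^{-1}S\rangle=K_0\langle r^{-1}(S-z)\rangle$.

If $\Gamma_z$ were disconnected, its part over $|t|\le r$ would be too. Then $\Phi\circ\gamma$ would have a proper monic factor over $K\langle r^{-1}t\rangle$. This factor is $\prod_{i\in J}(T-\vartheta_i\circ\gamma)$ for some nonempty proper set of indices $J$. By (11), the coefficients of $\prod_{i\in J}(T-\vartheta_i)$ then lie in $K_0\langle r^{-1}(S-z)\rangle$. This contradicts irreducibility. ∎

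**Lemma 5.2.** *In every chart, and for every $z\in\mathbb B_r$, all type 2 points of $\Gamma_z$ are good, and the measures $\mu_{g_n}$ are uniformly bounded on compact subsets of $\Gamma_z$.*

*Proof.* First suppose that $U$ contains a good point $x$. We apply Proposition 4.1 three times.

1. A component of $\Gamma_{\pi(x)}$ contains a good type 1 point. So some point of $\pi^{-1}(\eta_r)$ is good.
2. The connected curve $\Gamma_{\eta_r}$ therefore has a good type 1 point. So *all* points of $\pi^{-1}(\eta_r)$ are good.
3. For any $z$, every component of $\Gamma_z$ therefore has a good type 2 point. This gives the conclusion for this chart.

Type 2 points are dense in each $\Gamma_z$, so good points are then dense in $U$.

Now let $\Omega\subset X$ be the open set of points having a neighbourhood in which good points are dense. We have shown that $\Omega$ contains every set $U$ that contains a good point. So $x_0\in\Omega$, and $\Omega$ is closed. Hence $\Omega=X$, and every $U$ contains a good point. ∎

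### Chow forms

The ring $\mathcal A$ is factorial, so the norm under $\pi$ of the line bundle $g_n^*\mathcal O(1)$ is trivial. Choose a trivialization and define
$$a_n(u)=\operatorname{Norm}_\pi\Big(\sum_iu_i\,g_n^*T_i\Big)\in\mathcal A[u_0,\dots,u_N].$$
This is a form of degree $\deg\pi$. Let $\|a_n(z)\|$ be the largest absolute value of its coefficients at $z$. It is positive, because some linear form vanishes at no point of the finite set $g_n(\pi^{-1}(z))$. Normalize so that $\|a_n(\eta_r)\|=1$. Then $\|a_n\|\le1$ on $\mathbb B_r$.

**Lemma 5.3.** *For each $z\in\mathbb B_r$, we have $\inf_n\|a_n(z)\|>0$.*

*Proof.* Put $A_\rho=\{|t|\le\rho\}\subset\Gamma_z$ and $h_n(\rho)=\log\|a_n(\gamma(\zeta(0,\rho)))\|$. The function $h_n$ is nondecreasing and convex in $\log\rho$. We claim that its right slope at any $\rho\in|K^\times|$, $\rho<1$, is at most $\mu_{g_n}(A_\rho)$.

Choose a linear form $\ell=\sum u_iT_i$ whose coefficients lie in the valuation ring of $K$ and have sufficiently general reductions. The slope then equals the number of zeros of $a_n(u)\circ\gamma$ in $|t|\le\rho$. By the definition of the norm, this is the number of zeros of $\ell(g_n)$ in $A_\rho$.

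By the general choice of $\ell$, we also have $\|\ell(g_n)\|=1$ on the finite boundary of $A_\rho$. Since $\|\ell(g_n)\|\le1$ everywhere, the slopes of $\log\|\ell(g_n)\|$ leaving $A_\rho$ are at most $0$. Green's formula and (1) now prove the claim.

By Lemma 2.2, the finitely many points over $t=0$ have neighbourhoods on which all $\mu_{g_n}$ vanish. So there is $\rho_0\in(0,r)$, independent of $n$, with $\mu_{g_n}(A_{\rho_0})=0$. Hence
$$-\log\|a_n(z)\|=h_n(r)-h_n(0)\le\mu_{g_n}(A_r)\log(r/\rho_0).$$
The right side is bounded by Lemma 5.2. ∎

### Convergence

Locally over $\operatorname{Spec}\mathcal A$, the map $g_n$ has a lift $\varphi=(\varphi_0,\dots,\varphi_N)$ without common zeros. By the Cayley–Hamilton theorem, $u\cdot\varphi=\sum u_i\varphi_i$ divides its norm. So
$$\frac{a_n(u)}{u\cdot\varphi}\,\varphi$$
is a vector-valued form in $u$ of degree $\deg\pi-1$, and it does not depend on the lift.

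Its coefficients are therefore global sections $\sigma_{n,1},\dots,\sigma_{n,l}$ of $g_n^*\mathcal O(-1)\subset\mathcal O_V^{N+1}$, with $l$ independent of $n$. Since the Gauss norm on $\mathcal H(x)[u]$ is multiplicative,
$$\max_j\|\sigma_{n,j}(x)\|=\|a_n(\pi(x))\|\qquad(x\in V).$$

As $\psi$ is finite, some $\psi^*\mathcal O(e)$ embeds $\bar Y$ in a projective space $\mathbb P^{N'}$. The $\sigma_{n,j}^{\otimes e}$ are then sections of $f_n^*\mathcal O_{\mathbb P^{N'}}(-1)\subset\mathcal O_V^{N'+1}$. Let $M_n$ be the matrix with these columns.

The two continuous metrics on $\psi^*\mathcal O(-e)$, coming from $\mathbb P^N$ and from $\mathbb P^{N'}$, are comparable because $\bar Y^{\mathrm{an}}$ is compact. So there is a constant $C$ such that
$$C^{-1}\|a_n(\pi(x))\|^e\le\|M_n(x)\|\le C\qquad(x\in U,\ n\in\mathbb N).$$

By (RV), a subsequence of $(M_n)$ converges pointwise on $U$ to a continuous map $M$ into the analytic space of matrices. Each $M(x)$ has rank at most $1$, since this is a closed condition. It is nonzero by Lemma 5.3.

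Taking the column space is a morphism from the variety of rank one matrices to $\mathbb P^{N'}$, and it sends $M_n$ to $f_n$. So this subsequence of $(f_n)$ converges pointwise on $U$ to a continuous map into $\bar Y^{\mathrm{an}}$. Countably many sets $U$ cover $X$. A diagonal argument gives the continuous limit $f$ on $X$.

### The image of the limit

Suppose $y_0\in Y^{\mathrm{an}}$, so that $s$ vanishes on $\bar G\setminus G$. At any good point $y$, the values $g_n(y)$ then stay in a compact subset of the analytification of $G$.

Let $x\in U$, and choose a type 1 point $x'\in\Gamma_{\pi(x)}$ above it. Apply Lemma 2.2 to the translates $g_n'=g_n-g_n(x')$ on a disc around $x'$. It gives a type 2 point $y$, independent of $n$, such that all $g'_n(y)$ lie in a small closed ball of $\bar G_K^{\mathrm{an}}$ about the identity. We take this ball small enough to be a compact subset of $G_K^{\mathrm{an}}$.

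The point $y$ is good by Lemma 5.2. So the points $(g_n,g_n')(y)$ stay in a compact subset of $(G\times G)_K^{\mathrm{an}}$. Their images under subtraction are the points $g_n(x')$, which therefore stay in a compact subset of $G_K^{\mathrm{an}}$. Hence $\psi(f(x))\in G^{\mathrm{an}}$, that is, $f(x)\in Y^{\mathrm{an}}$. This proves Theorem 1.1. ∎

## 6. Proofs of the corollaries

**Corollary 1.2.** First suppose that the number of punctures is not $1$. Let $G$ be the generalized Jacobian of $\bar Y$ for the reduced divisor of punctures, and let $Y\to G$ be the Abel–Jacobi map [Se, Ch. V]. Its image generates $G$. Pullback identifies the invariant forms on $G$ with the $1$-forms on $\bar Y$ having at most simple poles at the punctures. In particular $\dim G\ge2$.

The map extends to a finite morphism $\psi:\bar Y\to\bar G$. Each puncture is a pole of one of these forms, so $\psi^{-1}(G)=Y$. The curve $\psi(Y)$ is not a translate of a subgroup, since pullback of invariant forms is injective. Hence $\operatorname{Sp}(\psi(\bar Y))=\emptyset$.

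Theorem 1.1 gives a subsequence with continuous limit $f$. If $f(x)\in Y^{\mathrm{an}}$ for some $x$, the theorem with $x_0=x$ gives $f(X)\subset Y^{\mathrm{an}}$. Otherwise $f$ takes values in the finite set of punctures, and so is constant.

Now suppose there is exactly one puncture, so that $\bar Y$ has positive genus. Choose a prime $\ell$ different from the residue characteristic, and a connected étale $\mathbb Z/\ell$-cover $\bar Y'\to\bar Y$. The preimage $Y'$ of $Y$ has $\ell\ge2$ punctures.

For a chart $V$, the group $H^1(V,\mathbb Z/\ell)$ is finite. This holds for every compact analytic space over $k$ [Be2]. Along a subsequence, the pullbacks of the cover by the $f_n$ are therefore isomorphic to one cover $V'\to V$, and the $f_n$ lift to maps $V'\to Y'^{\mathrm{an}}$.

Apply the first case to each component of the preimage $U'\subset V'$ of $U$. The map $U'\to U$ is finite and surjective, hence a topological quotient map. So a subsequence of $(f_n)$ has a continuous limit on $U$, and the preimage of the puncture under this limit is open and closed. A diagonal argument and the connectedness of $X$ finish the proof. ∎

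**Corollary 1.3.** Let $f$ be the limit, and let $X'$ be the base change of $X$ to a completed algebraic closure. The map $X'\to X$ is topologically proper and surjective, hence a quotient map. Apply Corollary 1.2 to the components of $X'$. It shows that $f$ is continuous and that $f^{-1}(0)$, $f^{-1}(1)$, $f^{-1}(\infty)$ are open and closed. So a nonconstant $f$ omits $0,1,\infty$.

Assume $f$ is nonconstant. By [FKT, Theorem 1.1], an $\mathbb A^{1,\mathrm{an}}$-valued pointwise limit of analytic functions on a basic open set is constant or sends non-rigid points to non-rigid points. If $f$ sent a non-rigid point to a rigid point $c$, the interior of $f^{-1}(c)$ would therefore be nonempty and closed. Then $f$ would be constant, a contradiction. ∎

**Corollary 1.4.** Assume condition 1, and let $Z$ be the closure of $Y$ in $\bar G$. Then $\operatorname{Sp}(Z)\subset\bar G\setminus G$. If infinitely many $f_n(x_0)$ lie in a compact subset of $Y^{\mathrm{an}}$, a subsequence of them converges in $Y^{\mathrm{an}}$ by [Po]. Theorem 1.1 then gives condition 2.

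If condition 1 fails, then after a translation $Y$ contains a subgroup $H$ that is $\mathbb G_m$ or a nonzero abelian variety. Take $X=H^{\mathrm{an}}$, and let $f_n$ be multiplication by $n!$.

The group $H^{\mathrm{an}}$ contains the generic fibre of a semi-abelian formal group scheme of the same dimension; for abelian varieties see [BL]. Let $\eta$ be the point reducing to the generic point of the special fibre. It is fixed by every $f_n$. It also lies in the closure of the torsion points. Indeed, torsion points of order prime to the residue characteristic are Zariski dense in the special fibre, and they lift to torsion points.

Any pointwise limit of a subsequence sends all torsion points to $0$ and fixes $\eta\ne0$. So it is discontinuous. Since $f_n(0)=0$ for all $n$, condition 2 fails. ∎

**Corollary 1.5.** Raise the equations of the hypersurfaces to a common degree. They then define a morphism $\psi:\bar Y\to\mathbb P^{2d}$, which is finite because $\psi^*\mathcal O(1)$ is ample. We have $Y=\psi^{-1}(\mathbb G_m^{2d})$. Every point of $Z=\psi(\bar Y)$ has at least $d+1$ nonzero coordinates.

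Suppose $\operatorname{Sp}(Z)\ne\emptyset$. Then $Z$ contains a nonconstant curve $t\mapsto[c_0t^{m_0}:\dots:c_{2d}t^{m_{2d}}]$. Its limits at $t=0$ and $t=\infty$ lie in $Z$ and have disjoint sets of nonzero coordinates. This gives $2(d+1)\le2d+1$, which is false. So $\operatorname{Sp}(Z)=\emptyset$, and Theorem 1.1 applies. ∎
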